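\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\title{Finiteness of bipartite Diophantine tuples and multiplicative Sidon sets of shifted $k$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11D72, 11J68, 11J87, 11B30}
\keywords{Diophantine tuples, multiplicative decomposition, Sidon set, Thue--Siegel principle}

\begin{document}

\begin{abstract}
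Let $k\geq 11$ and let $n$ be a nonzero integer. We prove that $\{x^k+n: x\in\N\}$ becomes a multiplicative Sidon set after finitely many elements are removed. More precisely, only finitely many of its subsets are multiplicatively reducible, and there are only finitely many bipartite Diophantine tuples with property $BD_k(n)$. For these exponents this answers, in a strong form, a question of Yip, who asked whether such tuples have bounded size. We also show that the Diophantine quadruples with property $D_k(n)$ form an effectively computable finite set, and that $\{x^k-1: x\geq 2\}$ is a multiplicative Sidon set for every sufficiently large $k$. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}
In this paper $\N=\{1,2,\ldots\}$, and $k\geq 3$ and $n\neq 0$ are integers. We put
$$S_k(n)=\{x^k+n: x\in\N\}\cap\N.$$

Call a set \emph{multiplicatively reducible} if it equals $AB=\{ab: a\in A, b\in B\}$ for some $A,B\subset\N$ with at least two elements each. Hajdu and S\'ark\"ozy \cite{HS} proved that $S_k(1)$ has no infinite reducible subset, in contrast with the shifted squares. For later work on infinite sets, see Hu and Yip \cite{HY}.

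To study finite subsets, Yip \cite{Y} introduced \emph{bipartite Diophantine tuples with property $BD_k(n)$}. These are the pairs $(A,B)$ of subsets of $\N$ with $|A|,|B|\geq 2$ and $AB\subset S_k(-n)$. They generalize \emph{Diophantine tuples with property $D_k(n)$}, the sets of positive integers in which $ab\in S_k(-n)$ for any two distinct elements $a,b$. As in \cite{Y}, we write $M_k(n)$ for the largest size of a $D_k(n)$ tuple, and $PM_k(n)$ for the supremum of $|A||B|$ over all $BD_k(n)$ tuples. The motivating problem of \cite{Y} is the following.

\begin{question}\label{q1}
Is $PM_k(n)$ finite?
\end{question}

Yip bounded $|A||B|$ when neither set is too small. For $k\geq 6$ his hypothesis is $|A|,|B|\geq 4$. He left Question~\ref{q1} open even for $n=1$, and identified as the main obstacle the case in which $A=\{a_1,a_2\}$ and $B$ lies between $a_1$ and a much larger $a_2$ \cite[Remark 4.9]{Y}. Conditional answers have since been given by Tsang and Yip \cite{TY} for $k\geq 6$, assuming the ABC conjecture, and by Croot and Yip \cite{CY} for $k\geq 25$, assuming the Lander--Parkin--Selfridge conjecture.

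All of these results bound the \emph{size} of a tuple. One may ask for much more.

\begin{question}\label{q2}
Is the \emph{number} of tuples with property $BD_k(n)$ finite?
\end{question}

Because $(ab)(a'b')=(ab')(a'b)$, Question~\ref{q2} leads, after changing the sign of $n$, to the equation
\begin{equation}\label{main}
(x_1^k+n)(x_4^k+n)=(x_2^k+n)(x_3^k+n),\qquad x_1<x_2\leq x_3<x_4,\quad x_1^k+n>0,
\end{equation}
in positive integers. Its solutions measure the failure of $S_k(n)$ to be a \emph{multiplicative Sidon set}, that is, a set in which $uv=u'v'$ forces $\{u,v\}=\{u',v'\}$.

Equation~\eqref{main} defines a threefold, and finiteness theorems for integral points in this dimension are scarce. The paucity estimates of Klurman, Shkredov, and Xu \cite{KSX} and of Wang and Xu \cite{WX}, which apply to general polynomials, show that \eqref{main} has $O(N^{2-c})$ solutions up to $N$ for some $c>0$. Bugeaud \cite{Bu} and Bennett \cite{Be} treated the two surfaces $(x^k-1)(y^k-1)=(z^k-1)^t$ with $t=1,2$, and Bennett solved both for all $k\geq 4$. Bugeaud and Dujella \cite{BD} showed that for $k\geq 177$ there is no $BD_k(1)$ tuple with $\max A<\min B$.

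We answer Question~\ref{q2}, and hence Question~\ref{q1}, affirmatively for all $k\geq 11$ and all $n\neq 0$.

\textbf{Notation.} We use $\ll$, $\asymp$, $O$, and $o$ in the usual way. For a fraction $\alpha=p/q$ in lowest terms with $q>0$, put $\den\alpha=q$ and $h(\alpha)=\log\max\{|p|,q\}$. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients, and let $\deg_iP$ be its degree in the variable $T_i$.

\textbf{Structure of the paper.} The theorems are stated in Section~\ref{sec:new}. Section~\ref{sec:prelim} develops the approximation tools. The effective results are proved in Section~\ref{sec:eff}, and the finiteness theorem in Sections~\ref{sec:large}--\ref{sec:finish}.

\section{New results}\label{sec:new}
Our main result is the following.

\begin{thm}\label{thm:finite}
Let $k\geq 11$ and $n\neq 0$. Then equation~\eqref{main} has only finitely many solutions. Consequently, $S_k(n)$ has only finitely many multiplicatively reducible subsets, there are only finitely many tuples with property $BD_k(n)$, and $PM_k(n)<\infty$.
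\end{thm}

The proof is ineffective. For larger $k$, however, we can bound the smallest variable effectively and uniformly in $k$ and $n$.

\begin{thm}\label{thm:eff}
There is an effectively computable absolute constant $C$ such that, for all $k\geq 40$ and $n\neq 0$, every solution of \eqref{main} satisfies $x_1^k\leq (2|n|)^C$.
\end{thm}

Exceptions do occur for every $k$. If $q=3^k-2^{k+1}+1$ and $n=q^{k-1}(4^k-3^k)$, then $(q,2q,2q,3q)$ solves \eqref{main}. Here $x_1^k>\sqrt n$, so a power of $|n|$ is needed in Theorem~\ref{thm:eff}.

For ordinary Diophantine tuples, we obtain an effective result in the whole range $k\geq 11$. Earlier results, such as \cite[Theorem 2.4]{Y}, bound the number of large elements of a tuple but not the elements themselves.

\begin{thm}\label{thm:quad}
There is an effectively computable absolute constant $C$ such that, for all $k\geq 11$ and $n\neq 0$, every quadruple $a<b<c<d$ with property $D_k(n)$ satisfies $ac+n\leq(2|n|)^C$. For given $k$ and $n$, these quadruples are finite in number and can be effectively determined.
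\end{thm}

When $k$ is large compared with $\log|n|$, the two bounds leave almost no room for exceptions.

\begin{cor}\label{cor:sidon}
There is an effectively computable absolute constant $C'$ such that, if $k\geq C'\log(2|n|)$, then $\{x^k+n: x\geq 2\}$ is a multiplicative Sidon set and $M_k(n)\leq 3$. If moreover $n>0$, then no tuple has property $BD_k(n)$.
\end{cor}

For comparison, Yip \cite{Y} proved that $M_k(n)\leq 19$ when $|n|\geq 2$ and $k\geq 2\log|n|+2$. For $n=1$ and $k\geq 177$, the bound $M_k(1)\leq 3$ is due to Bugeaud and Dujella \cite{BD}.

Finally, one case of Theorem~\ref{thm:finite} gives finiteness for the first equation of Bugeaud and Bennett with an arbitrary shift and an arbitrary coefficient.

\begin{thm}\label{thm:three}
Let $k\geq 11$, $n\neq 0$, and let $\lambda$ be a positive rational number. Then
$$(x^k+n)(y^k+n)=\lambda(z^k+n)$$
has only finitely many solutions $x,y,z\in\N$ with $x^k+n,\,y^k+n\notin\{0,\lambda\}$.
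\end{thm}

We briefly describe the method. A solution of \eqref{main} makes $x_1x_4/(x_2x_3)$ a very good rational approximation to the $k$-th root of $(1+n/x_2^k)/(1+n/x_1^k)$. If $\log x_1$ and $\log x_2$ are comparable, this quotient is close to $1$ relative to its height. Roots of such numbers are badly approximable by the Thue--Siegel principle of Bombieri \cite{Bo} and Bombieri and Mueller \cite{BM}. Estimates of this kind underlie \cite{Be,Bu,BD}.

If $x_2$ is much larger than $x_1$, the quotient is no longer close to $1$ in this sense. We then give each of its two factors its own variable in the auxiliary polynomial, and prove a zero estimate that holds for every ratio of their heights. If $x_1$ stays bounded, one factor is not close to $1$ at all. In that case we either apply the Subspace Theorem or cancel this factor by dividing two solutions.

\section{Preliminaries}\label{sec:prelim}

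\subsection{Classical tools}
We use the following standard results. See \cite{BG}, and \cite{Ba} for the effective part of (T).

\begin{itemize}
\item[(SL)] \emph{Siegel's lemma.} A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $B\geq 1$, has a nonzero integer solution bounded by $(NB)^{M/(N-M)}$.

\item[(T)] \emph{Thue, Baker.} For nonzero integers $a,b,c$ and $k\geq 3$, the integer solutions of $ax^k-by^k=c$ are effectively bounded.

\item[(R)] \emph{Roth's theorem.} If $\gamma$ is algebraic and $\epsilon>0$, then $|\xi-\gamma|\gg_{\gamma,\epsilon}(\den\xi)^{-2-\epsilon}$ for all rationals $\xi\neq\gamma$.

\item[(RL)] \emph{Roth's lemma.} Let $0<\sigma\leq 1/2$, $v\in\Q^m$, and $0\neq R\in\Z[T_1,\ldots,T_m]$. Let $r_i\geq\deg_iR$ be positive integers with $r_{i+1}\leq\sigma r_i$ and $r_ih(v_i)\geq\sigma^{-1}(\log\|R\|+4mr_1)$. Then $\partial^jR(v)\neq 0$ for some multi-index $j$ with $\sum j_i/r_i\leq 2m\sigma^{1/2^{m-1}}$.

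\item[(ST)] \emph{Subspace Theorem.} Let $\ell_1,\ldots,\ell_N$ be independent linear forms in $N$ variables with algebraic coefficients, and let $\epsilon>0$. The nonzero $v\in\Z^N$ with $\prod|\ell_j(v)|\leq(\max|v_i|)^{-\epsilon}$ lie in finitely many proper subspaces of $\Q^N$.

\item[(S)] \emph{Siegel's theorem.} If a nonconstant rational function on a smooth projective curve over $\Q$ takes integer values at infinitely many rational points, then the curve has genus $0$ and the function has at most two distinct poles.
\end{itemize}

For a nonzero polynomial $P$ with integer coefficients, let its \emph{size} $s(P)$ be $\log\|P\|$ plus the sum of its partial degrees. In a given set of variables, only finitely many polynomials have size below a given bound. The multiplicativity of the Mahler measure gives
\begin{equation}\label{size}
s(G_1\cdots G_r)\leq s(G_1)+\cdots+s(G_r)\leq 2s(G_1\cdots G_r)
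\end{equation}
and, for $0\neq R\in\Z[T]$ and $t\in\Q$,
\begin{equation}\label{mult}
h(t)\ord_tR\leq\log\|R\|.
\end{equation}
We also recall that
\begin{equation}\label{binom}
k^{2j}\binom{a/k}{j}\in\Z\qquad(a\in\Z,\ j\geq 0).
\end{equation}

\subsection{A Thue--Siegel principle with several scales}\label{sec:TS}
A \emph{configuration} consists of an integer $k\geq 3$, nonzero rationals $t_1,\ldots,t_m$ with $2\leq m\leq 4$, a positive rational $\xi$, and positive reals $w_i,H_i,E$, such that
$$
\xi^k=\prod_{i=1}^m(1+t_i),\qquad |t_i|\leq e^{-w_i},\qquad \den t_i\leq e^{H_i},\qquad \den\xi\leq e^E.
$$
We also require that $w_1=\min_i w_i$ and that $\kappa:=(\log k)/w_1\leq 1/10$. Note that $w_i\leq h(t_i)\leq H_i$. In this subsection all implied constants are effective and independent of the configuration, and in particular of $k$.

If $F$ is holomorphic near $p\in\C^m$, its \emph{index} $\ind_pF$ is the least value of $j\cdot w=\sum j_iw_i$ for which $\partial^jF(p)\neq 0$. The index of a product is the sum of the indices. Let $J(D)$ be the number of $j\in\Z_{\geq 0}^m$ with $j\cdot w\leq D$. Comparing with a volume, we get
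\begin{equation}\label{count}
J(D)\leq\frac{(D+w_1+\cdots+w_m)^m}{m!\,w_1\cdots w_m}.
\end{equation}
Put $t=(t_1,\ldots,t_m)$ and $\Theta=\prod_i(1+T_i)^{1/k}$, so that $\Theta(t)=\xi$. For $P\in\Z[T_1,\ldots,T_m,Z]$, define
$$
P^*=P(T_1,\ldots,T_m,\Theta),\qquad c(P)=E\deg_ZP+\sum_{i=1}^mH_i\deg_iP.
$$
By Cauchy's inequality on the unit polydisc, the Taylor coefficients of $P^*$ at $0$ are at most $2^{m\deg_ZP}\|P\|$ in absolute value.

\begin{lem}\label{construct}
Let $K\geq 1$ and $D\geq w_1$. Let $d_0,\ldots,d_m\geq 0$ be integers such that
\begin{equation}\label{hyp}
\sum_{i=0}^md_i\leq\frac{KD}{w_1},\qquad \prod_{i=0}^m(d_i+1)\geq\Big(1+\frac1K\Big)J(D).
\end{equation}
Then there is a nonzero $P$ with $\deg_ZP\leq d_0$, $\deg_iP\leq d_i$, $\ind_0P^*\geq D$, and $s(P)\ll_K\kappa D$.
\end{lem}
\begin{proof}
We require the coefficient of $T^j$ in $P^*$ to vanish whenever $j\cdot w\leq D$. After multiplication by $k^{2|j|}$, where $|j|=\sum j_i$, this equation has integer coefficients by \eqref{binom}. They are bounded by $2^{md_0}k^{2D/w_1}=\exp(O_K(\kappa D))$. The number of unknowns is at most $2^{d_0+\cdots+d_m}\leq e^{K\kappa D}$. Now apply (SL).
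\end{proof}

\begin{lem}\label{liouville}
If $P^*\neq 0$, then
$$(1-2\kappa)\ind_0P^*\leq(1+3\kappa)\ind_tP^*+c(P)+O(s(P)+1).$$
\end{lem}
\begin{proof}
Choose $j$ with $j\cdot w=\ind_tP^*$ such that
$$\Lambda=\frac{\partial^jP^*(t)}{j!}\prod_i(1+t_i)^{j_i}\neq 0.$$
Write $P$ as an integral combination of the monomials $Z^\ell\prod(1+T_i)^{a_i}$. Such a monomial contributes to $\Lambda$ its value at $(t,\xi)$ multiplied by $\prod\binom{a_i+\ell/k}{j_i}$. Thus \eqref{binom} gives $|\Lambda|\geq k^{-2|j|}e^{-c(P)}$.

For an upper bound, let $B=2^{m\deg_ZP}\|P\|$ and $\sigma=\ind_0P^*$. Differentiating the Taylor series at $0$, and using $4^{|a|}\leq e^{2\kappa\,a\cdot w}$, we find
$$
|\Lambda|\leq 2^{|j|}B\sum_{a\cdot w\geq\sigma}2^{|a|}e^{-(a-j)\cdot w}\leq 2^{|j|+m}B\,e^{j\cdot w-(1-2\kappa)\sigma}.
$$
The lemma follows because $|j|\log k\leq\kappa\,j\cdot w$.
\end{proof}

The next lemma is our zero estimate. It plays the role of Dyson's lemma in \cite{Bo}. For a nonzero $R\in\Z[T_1,T_2]$, let $N(R)$ be the number of irreducible factors of $R$, counted with multiplicity, that involve $T_2$ and vanish at $(t_1,t_2)$. Clearly $N(R)\leq\deg_2R$.

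\begin{lem}\label{zero}
We have $\ind_tR\leq w_1N(R)+2s(R)+2\sqrt{w_2s(R)\deg_2R}$.
\end{lem}
\begin{proof}
Let $G$ be an irreducible factor of $R$ that vanishes at $(t_1,t_2)$, and put $\sigma=\ind_tG\geq w_1$. If $G$ involves only one variable, then $\sigma\leq s(G)$ by \eqref{mult}.

Otherwise, the resultant $V\in\Z[T_1]$ of $G$ and $\partial_1G$ with respect to $T_2$ is nonzero, and $\log\|V\|\leq 2s(G)\deg_2G$. Let $I$ be the intersection multiplicity of $G$ and $\partial_1G$ at $(t_1,t_2)$. Since $\ind_t\partial_1G\geq\sigma-w_1$, we have
$$\frac{\sigma(\sigma-w_1)}{w_1w_2}\leq I\leq\ord_{t_1}V\leq\frac{\log\|V\|}{w_1}.$$
The first inequality is the weighted form of the fact that $I$ is at least the product of the two multiplicities. Indeed, for integral weights, the substitution $T_i=t_i+S_i^{w_i}$ multiplies $I$ by $w_1w_2$ and turns indices into multiplicities. Real weights follow by scaling and continuity.

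Hence $\sigma\leq w_1+\sqrt{2w_2s(G)\deg_2G}$. Sum over the factors, and use \eqref{size} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{core}
Suppose that $m\in\{2,3\}$ and $w_2+\cdots+w_m\leq kE$. Let $P$ be given by Lemma~\ref{construct}, where $d_m=0$, $1\leq d_0\leq K$, and $d_2w_2\leq D$. Let $N_0\leq d_0$ be the number of irreducible factors of $P$, counted with multiplicity, that involve $Z$ and vanish at $(t,\xi)$. Then there is a nonzero $R\in\Z[T_1,T_2]$ with $\deg_2R\leq 2d_0d_2$ and $s(R)\ll_K\kappa D$ such that
\begin{equation}\label{key}
D\leq d_0E+d_1H_1+d_2H_2+w_1\big(N_0+N(R)\big)+O_K(\sqrt\kappa\,D).
\end{equation}
\end{prop}
\begin{proof}
The functions $T_1,\ldots,T_{m-1},\Theta$ are algebraically independent, so $P^*\neq 0$. The derivation
$$\mathcal D=k(1+T_1)\partial_1+Z\partial_Z$$
does not increase any partial degree, and $(\mathcal DG)^*=k(1+T_1)\partial_1G^*$ for every $G$. Write $P=P_0P_1$, where $P_0$ is the product of those irreducible factors $G$ that involve $Z$ and divide $\mathcal DG$.

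We first show that $\ind_0G^*\leq c(G)$ for every irreducible factor $G$ of $P_0$. This is clear if $G=\pm Z$, so assume otherwise. By degrees, $G$ is an eigenvector of $\mathcal D$. The monomial $(1+T_1)^aT_2^bZ^\ell$ has eigenvalue $ka+\ell$, and $G$ is divisible by neither $Z$ nor $1+T_1$. Hence $G$ is a form of some degree $g$ in $1+T_1$ and $Z^k$, with coefficients in $\Z[T_2]$, and $\deg_ZG=kg$. Therefore $G^*/(1+T_1)^g$ is a nonzero polynomial in $T_2,\ldots,T_m$, all of whose monomials have weight at most
$$w_2\deg_2G+g(w_2+\cdots+w_m)\leq c(G).$$
It follows that $\ind_0P_0^*\leq c(P_0)$.

Now let $G$ run over the irreducible factors of $P_1$ that vanish at $(t,\xi)$. If $G$ is free of $Z$, put $R_G=G$. Otherwise let $R_G\neq 0$ be the resultant of $G$ and $\mathcal DG$ with respect to $Z$. It lies in the ideal $(G,\mathcal DG)$, so $\ind_tG^*\leq w_1+\ind_tR_G$. Moreover,
$$\deg_2R_G\leq 2d_0\deg_2G,\qquad s(R_G)\ll_K s(G)+\log k.$$
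There are at most $d_0$ such resultants, and $\log k\leq\kappa D$. Thus $R=\prod R_G$ has the stated degree and size, and Lemma~\ref{zero} gives
$$\ind_tP_1^*\leq w_1\big(N_0+N(R)\big)+O_K(\sqrt\kappa\,D)\ll_KD.$$
Apply Lemma~\ref{liouville} to $P_1$ and add the bound for $P_0$. Since $c(P_0)+c(P_1)=c(P)$, we obtain \eqref{key}.
\end{proof}

The case $m=2$ is a variant of the theorem of Bombieri and Mueller \cite{BM}. We derive the form that we need.

\begin{cor}\label{one}
Let $0<\epsilon\leq 1$. Suppose that $m=2$, $H_1\leq 20w_1$, and $w_2\leq kE$. If $\kappa$ is smaller than an effective positive constant depending only on $\epsilon$, then
$$w_2<(2+\epsilon)\frac{H_1}{w_1}(E+w_1).$$
\end{cor}
\begin{proof}
If not, we may decrease $w_2$ until equality holds. Put
$$d_0=\lceil 800/\epsilon\rceil,\quad Y=d_0(E+w_1),\quad d_1=\lfloor Y/H_1\rfloor,\quad d_2=0,\quad D=(2+\epsilon/10)Y.$$
Then $w_1+w_2\leq\epsilon Y/10$, and so
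$$J(D)\leq\frac{(2+\epsilon/2)Y^2}{w_1w_2},\qquad (d_0+1)(d_1+1)\geq\frac{d_0Y}{H_1}=\frac{(2+\epsilon)Y^2}{w_1w_2}.$$
Thus Proposition~\ref{core} applies with $K$ depending only on $\epsilon$. As $N(R)=0$, it gives $D\leq 2Y+O_\epsilon(\sqrt\kappa\,D)$. This is false for small $\kappa$.
\end{proof}

\subsection{Approximation along rational curves}\label{sec:curves}
We next treat sequences of solutions that satisfy an additional algebraic relation. We suppress the index of a sequence. In this subsection, implied constants may depend on everything that is fixed along the sequence, including $k$.

Call a sequence of rationals $\tau$ \emph{good} if $h_\tau:=h(\tau)\to\infty$ and $|\tau-\tau_0|\asymp e^{-\nu h_\tau}$, where $\tau_0$ is a fixed real algebraic number of degree $\nu\in\{1,2\}$. For $\phi\in\Q(T)^*$, let $r(\phi)$ be the number of distinct zeros and poles of $\phi$ in $\C$. Recall that
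\begin{equation}\label{height}
h(\phi(\tau))=h_\tau\deg\phi+O(1).
\end{equation}

\begin{lem}\label{param}
Let $(x,y)\in\N\times\Q$ be a sequence of zeros of a fixed nonzero polynomial over $\Q$, with $x\to\infty$. Then, along a subsequence, $x=X(\tau)$ and $y=\Phi(\tau)$ with fixed $X,\Phi\in\Q(T)$ and a good sequence $\tau$.
\end{lem}
\begin{proof}
We may assume that the points lie on one geometrically irreducible curve, which is then defined over $\Q$. By (S), it has a birational parametrization $(X,\Phi)$ over $\Q$ in which $X$ has at most two distinct poles. After changing the parameter and passing to a subsequence, $\tau$ tends to a finite pole $\tau_0$ of $X$. Its degree $\nu$ is at most $2$.

Let $\mu$ be the order of this pole. Its conjugates are poles of the same order, so $\deg X\geq\nu\mu$. By \eqref{height},
$$-\mu\log|\tau-\tau_0|=\log x+O(1)\geq\nu\mu h_\tau-O(1).$$
Liouville's inequality gives the opposite bound.
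\end{proof}

The next two lemmas are, respectively, the logarithmic derivative argument of Mason and Stothers and an instance of Runge's method. In both, $\tau$ is a good sequence.

\begin{lem}\label{deriv}
If $\phi\in\Q(T)^*$ and $1\neq\phi(\tau)\to 1$, then
$$-\log|\phi(\tau)-1|\leq(r(\phi)+\nu-1)h_\tau+O(1).$$
\end{lem}
\begin{proof}
Let $M=\ord_{\tau_0}(\phi-1)$, so that the left side is $\nu Mh_\tau+O(1)$. The numerator of $\phi'/\phi$ is nonzero and has degree at most $r(\phi)-1$. It vanishes to order $M-1$ at each conjugate of $\tau_0$. Hence $\nu(M-1)\leq r(\phi)-1$.
\end{proof}

\begin{lem}\label{runge}
Let $\psi$ be a convergent power series in $T-\tau_0$ with coefficients in $\Q(\tau_0)$. Let $y$ be a sequence of rationals such that $\den y\leq e^E$, $E=O(h_\tau)$, and $|y-\psi(\tau)|\ll e^{-2E-\nu h_\tau}$. Then, along a subsequence, $y=\Phi(\tau)$ for a fixed $\Phi\in\Q(T)$.
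\end{lem}
\begin{proof}
We may assume that $E/h_\tau\to\eta$. Put $d=\lfloor\eta\rfloor+\nu-1$, and define the integer $M$ by $\nu M=2d+2-\nu$. By linear algebra, there are $U,V\in\Z[T]$ of degree at most $d$, not both zero, with $\ord_{\tau_0}(U+V\psi)\geq M$. The integer $(\den\tau)^d(\den y)(U(\tau)+V(\tau)y)$ is
$$\ll e^{E-(\lfloor\eta\rfloor+1)h_\tau}+e^{(\lfloor\eta\rfloor-1)h_\tau-E}=o(1),$$
so it is eventually zero. Hence $V\neq 0$, and we take $\Phi=-U/V$.
\end{proof}

\begin{prop}\label{pade}
Let $\tau$ be good, and let $g\in\Q(T)$ be nonconstant with $g(\tau_0)=1$. Let $\xi$ be a sequence of positive rationals with $\den\xi\leq e^E$ and
$$0<|\xi^k/g(\tau)-1|\ll e^{-W},\qquad W\to\infty.$$
\begin{enumerate}
\item If $E=O(h_\tau)$, then $W\leq 2E+(r(g)+\nu-1)h_\tau+O(1)$ along a subsequence.
\item If $E/h_\tau\to\infty$, then eventually $W<6E$.
\end{enumerate}
\end{prop}
\begin{proof}
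Let $\theta=g^{1/k}$ be the branch with $\theta(\tau_0)=1$. Its Taylor coefficients lie in $\Q(\tau_0)$, and $0<|\xi-\theta(\tau)|\ll e^{-W}$.

(1) Since $r(g)\geq 1$, we may assume that $W\geq 2E+\nu h_\tau$. By Lemma~\ref{runge}, $\xi=\Phi(\tau)$ along a subsequence. By \eqref{height}, $h_\tau\deg\Phi\leq E+O(1)$. Now apply Lemma~\ref{deriv} to $\phi=\Phi^k/g$, for which $r(\phi)\leq 2\deg\Phi+r(g)$.

(2) Suppose that $W\geq 6E$ along a subsequence. If $\theta$ is a rational function, Liouville's inequality in $\Q(\tau_0)$ gives $W\leq 2E+O(h_\tau)$, a contradiction. So $\theta$ is not rational.

Put $d=\lceil 4E/h_\tau\rceil$ and $M=\lfloor 3d/(2\nu)\rfloor$. Note that $d\to\infty$ and $d=o(E)$. By Eisenstein's theorem, the first $M$ Taylor coefficients of $\theta$ have a common denominator $e^{O(d)}$, and all their conjugates are at most $e^{O(d)}$ in absolute value. Thus (SL) gives $U,V\in\Z[T]$, not both zero, of degree at most $d$, with $\|U\|,\|V\|\leq e^{O(d)}$ and $\ord_{\tau_0}(U+V\theta)\geq M$. Since $\nu M>d$, neither $U$ nor $V$ is zero.

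The Wronskian of $U$ and $V\theta$ is $\theta\Delta$, where
$$\Delta=UV'-U'V+UVg'/(kg).$$
It is nonzero because $\theta$ is not rational. Clearing a fixed denominator and using \eqref{mult}, we get $\ord_\tau\Delta\ll d/h_\tau$. Put $\mu=\xi/\theta(\tau)$, $F=U+\mu V\theta$, and $i=\ord_\tau F$. The Wronskian of $U$ and $F$ is $\mu\theta\Delta$. Hence $i\leq 1+O(d/h_\tau)$, and so $ih_\tau=o(E)$.

The nonzero number $\Lambda=F^{(i)}(\tau)/i!$ is the coefficient of $S^i$ in
$$U(\tau+S)+\xi\,V(\tau+S)\big(g(\tau+S)/g(\tau)\big)^{1/k}.$$
There is a positive integer $Q=e^{O(h_\tau)}$ with $g(\tau+QS)/g(\tau)\in 1+k^2S\Z[[S]]$. By \eqref{binom}, $(\den\tau)^d(\den\xi)Q^i\Lambda$ is an integer, so $|\Lambda|\geq e^{-5E-o(E)}$. On the other hand, $F=(U+V\theta)+(\mu-1)V\theta$, and Cauchy's estimates on a fixed disc about $\tau_0$ give
$$|\Lambda|\leq e^{O(d)}\big(|\tau-\tau_0|^{M-i}+e^{-W}\big)\leq e^{-6E+o(E)}.$$
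This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
Write $f(x)=x^k+n$. Given a solution of \eqref{main}, put
$$L_i=k\log x_i,\qquad E=\log(x_2x_3),\qquad u_i=\frac{n}{x_i^k},\qquad \xi=\frac{x_1x_4}{x_2x_3},$$
and define $t_1,t_2,t_3$ by
$$1+t_1=\frac1{1+u_1},\qquad t_2=u_2,\qquad 1+t_3=\frac{1+u_3}{1+u_4}.$$
Then
\begin{equation}\label{basic}
\xi^k=(1+t_1)(1+t_2)(1+t_3),\qquad kE=L_2+L_3.
\end{equation}
We also write $1+t_{12}=(1+t_1)(1+t_2)$ and $1+t_{23}=(1+t_2)(1+t_3)$. We have $t_{12}\neq 0$ because $x_1\neq x_2$. Both $t_2$ and $t_3$ have the sign of $n$, so $t_{23}\neq 0$ as well.

\subsection{The effective bounds}\label{sec:eff}
Assume that $x_1\geq 2$, and let $\delta=\log(2k|n|)/L_1$. Since $k\leq L_1/\log 2$, the number $\delta$ tends to $0$, effectively, as $L_1/\log(2|n|)\to\infty$. So it suffices to derive a contradiction when $\delta$ is smaller than an effective absolute constant. We write $U\lesssim V$ if $U\leq(1+o(1))V$ as $\delta\to 0$. In this subsection the $o(1)$ is effective and uniform in $k$ and $n$.

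Put $w_i=L_i-\log(4|n|)$ for $i\leq 3$, and $H_i=L_i+\log 2$ for $i\leq 2$. For small $\delta$, we have
$$|t_1|,|t_{12}|\leq e^{-w_1},\qquad |t_2|,|t_{23}|\leq e^{-w_2},\qquad |t_3|\leq e^{-w_3},\qquad \den t_i\leq e^{H_i}\quad(i=1,2).$$
Thus each of $(t_1,t_2,t_3)$, $(t_1,t_{23})$, and $(t_{12},t_3)$ forms a configuration with $\xi$, and $\kappa\ll\delta$. We have $w_2+w_3\leq kE$ by \eqref{basic}. The denominator of the last entry plays no role in Proposition~\ref{core} or Corollary~\ref{one}.

The first estimate below is a form of Gyarmati's gap principle \cite{G}; see also \cite[Lemma 3.6]{Y}.

\begin{lem}\label{gap}
We have $L_1\lesssim E$ and $L_2\lesssim 2(E+L_1)$.
\end{lem}
\begin{proof}
If $\xi=1$, then \eqref{main} shows that the pairs $\{x_1^k,x_4^k\}$ and $\{x_2^k,x_3^k\}$ have the same sum as well as the same product. This is impossible. Hence $e^{-E}\leq|\xi-1|\leq|\xi^k-1|\ll e^{-w_1}$, which gives the first estimate. The second is Corollary~\ref{one} for $(t_1,t_{23})$.
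\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Let $k\geq 40$, let $\delta$ be small, and put $\rho=L_2/L_1$.

(1) The case $\rho\leq 14$. Since $\den t_{12}\leq e^{H_1+H_2}$, Corollary~\ref{one} for $(t_{12},t_3)$ gives $L_3\lesssim 2(1+\rho)(E+L_1)$. Hence
$$k\lesssim 2+2\rho+(2+3\rho)L_1/E.$$
If $\rho\leq 4$, then $L_1\lesssim E$ gives $k\lesssim 24$. If $4\leq\rho\leq 14$, then Lemma~\ref{gap} gives $L_1\lesssim 2E/(\rho-2)$, and so
$$k\lesssim 8+2\rho+\frac{16}{\rho-2}\leq\frac{112}3.$$
Both bounds contradict $k\geq 40$.

(2) The case $\rho>14$. Lemma~\ref{gap} gives $L_2\lesssim 7E/3$ and $L_1\lesssim E/6$. By \eqref{basic}, $w_3>37E$. We use the configuration $(t_1,t_2,t_3)$ with
$$D=37E,\qquad d_0=7,\qquad d_1=\lfloor 14E/H_1\rfloor,\qquad d_2=\lfloor 7E/H_2\rfloor,\qquad d_3=0.$$
Only multi-indices with $j_3=0$ contribute to $J(D)$. The two-variable case of \eqref{count} therefore gives
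$$J(D)\lesssim\frac{(39.5E)^2}{2H_1H_2}<\frac{781E^2}{H_1H_2},\qquad\text{whereas}\qquad\prod_i(d_i+1)\geq\frac{784E^2}{H_1H_2}.$$
So Proposition~\ref{core} applies with an absolute constant $K$. Here $w_1N_0\lesssim 7E/6$ and $w_1N(R)\leq 14d_2L_1\leq d_2L_2\leq 7E$. Inequality~\eqref{key} becomes
$$37\lesssim 7+14+7+\tfrac76+7,$$
which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
The identity $(ac)(bd)=(bc)(ad)$ gives a solution of \eqref{main}, with $-n$ in place of $n$, in which $x_1^k=ac+n$ and $x_4^k=bd+n$. Suppose that $\delta$ is small. Then $\log(bc+n)\lesssim 2L_1\lesssim 2E$. In view of \eqref{basic}, this forces $x_2^k=bc+n$ and $x_3^k=ad+n$.

The factor $c$ now cancels in $t_{12}$:
$$1+t_{12}=\frac{bx_1^k}{ax_2^k},\qquad\text{so}\qquad\log\den t_{12}\lesssim\log(abc)\lesssim 2L_1.$$
Corollary~\ref{one} for $(t_{12},t_3)$ gives $L_3\lesssim 4(E+L_1)\lesssim 8E$. Thus $k\lesssim 10$, a contradiction. This proves the bound on $ac+n$, and hence bounds $a,b,c$. Finally, $d$ is bounded by applying (T) to $b(ad+n)-a(bd+n)=n(b-a)$.
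\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sidon}]
Let $C\geq 1$ be admissible in both theorems. Choose $C'$ so large that $k\geq 40$ and $2^k>(2|n|)^C$. By Theorem~\ref{thm:eff}, equation~\eqref{main} has no solution with $x_1\geq 2$, for either of the shifts $\pm n$. This gives the Sidon property. It also gives the last assertion, because $ab+n>1$ when $n>0$. A quadruple would satisfy $ac+n>ab+n\geq 1$, and hence $ac+n\geq 2^k$, contrary to Theorem~\ref{thm:quad}.
\end{proof}

\subsection{Solutions with $x_1$ large}\label{sec:large}
From now on $k\geq 11$ and $n$ are fixed, and we use the conventions of Section~\ref{sec:curves}.

\begin{prop}\label{large}
There is no sequence of solutions of \eqref{main} with $x_1\to\infty$.
\end{prop}
\begin{proof}
Along such a sequence $\delta\to 0$, so the estimates of Section~\ref{sec:eff} are available. We may assume that
$$L_1/E\to\alpha,\qquad L_2/E\to\beta,\qquad L_1/L_2\to\sigma.$$
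We claim that
\begin{equation}\label{ab}
\alpha\leq 1,\qquad \beta\leq 2+\alpha\leq 3,\qquad L_3/E\to k-\beta\geq 8.
\end{equation}
Lemma~\ref{gap} gives $\alpha\leq 1$, and it gives $\beta\leq 2$ if $\alpha=0$. If $\alpha>0$, apply Proposition~\ref{pade}(1) with $\tau=t_1$, $\tau_0=0$, $g=1+T$, and $W=L_2$. Here $h_\tau=L_1+O(1)$, and we get $\beta\leq 2+\alpha$. The last part of \eqref{ab} follows from \eqref{basic}.

(1) Suppose first that some nonzero polynomial over $\Q$ vanishes at $(t_1,t_2)$ infinitely often. Then the same is true of $(x_1,x_2)$. By Lemma~\ref{param}, we may write $x_i=X_i(\tau)$ for $i=1,2$, with $\tau$ good. Then $L_i=kh_\tau\deg X_i+O(1)$. Put
$$g=\frac{X_1^kf(X_2)}{f(X_1)X_2^k}.$$
Since $g(\tau)=1+t_{12}$, the function $g$ is nonconstant and $g(\tau_0)=1$. Moreover $\xi^k/g(\tau)=1+t_3$, so Proposition~\ref{pade} applies with $W=L_3$. Its second part and \eqref{ab} show that $E=O(h_\tau)$. Since $r(g)\leq(k+1)(\deg X_1+\deg X_2)$ and $\nu-1\leq\deg X_1$, its first part gives
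$$k-\beta\leq 2+\Big(1+\frac2k\Big)\alpha+\Big(1+\frac1k\Big)\beta\leq 6+\frac5k.$$
This contradicts \eqref{ab}.

(2) Suppose instead that every nonzero polynomial over $\Q$ vanishes at $(t_1,t_2)$ only finitely often. We first note that
\begin{equation}\label{five}
k-\beta\geq 5(1+\sigma).
\end{equation}
For $\sigma\leq 1/2$ this follows from $k-\beta\geq 8$. For $1/2\leq\sigma\leq 1$ it follows from $\beta=\alpha/\sigma\leq 1/\sigma$ and $1/\sigma+5+5\sigma\leq 11$.

We use the configuration $(t_1,t_2,t_3)$ with
$$d_0=40k,\quad Y=d_0E,\quad d_1=\Big\lfloor\frac{Y}{H_1}\Big\rfloor,\quad d_2=\Big\lfloor\frac{Y}{H_1+H_2}\Big\rfloor,\quad d_3=0,\quad D=3.05\,Y.$$
Since $w_1+w_2+w_3\leq 2kE=Y/20$, inequalities \eqref{count} and \eqref{five} give
$$J(D)\leq\frac{(3.1Y)^3}{6w_1w_2w_3}<\frac{4.97\,Y^3}{w_1w_2w_3},\qquad \prod_i(d_i+1)\geq\frac{Y^3}{EH_1(H_1+H_2)}\geq\frac{(5-o(1))Y^3}{w_1w_2w_3}.$$
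Thus Proposition~\ref{core} applies with a fixed $K$, and $s(P),s(R)\ll E/w_1$.

By our assumption, the least size of a polynomial vanishing at $(t_1,t_2)$ tends to infinity. So \eqref{size} gives $N(R)=o(E/w_1)$. As $d_2(H_2+w_1)\leq Y$, inequality~\eqref{key} yields
$$3.05\,Y\leq 3Y+w_1(N_0-d_2)+o(E).$$
Hence, eventually, $N_0>d_2$ and $d_0w_1\geq E$. The first inequality shows that some irreducible factor of $P$ vanishing at $(t,\xi)$ is free of $T_2$. The second shows that $s(P)=O(1)$, so there are only finitely many possibilities for this factor. Along a subsequence, $(x_1,\xi)$ therefore lies on a fixed curve.

By Lemma~\ref{param}, we may write $x_1=X(\tau)$ and $\xi=\Phi(\tau)$ with $\tau$ good. Here $h_\tau\asymp L_1\asymp E$ and $h_\tau\leq L_1/k+O(1)$. The rational function $\psi=\Phi^kf(X)/X^k-1$ satisfies $\psi(\tau)=t_{23}\to 0$, so it is regular at $\tau_0$. Furthermore,
$$|t_2-\psi(\tau)|\ll e^{-L_3},\qquad \den t_2\leq e^{L_2}.$$
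By \eqref{ab}, we eventually have $2L_2+\nu h_\tau\leq 7E\leq L_3$. Lemma~\ref{runge}, with $L_2$ in place of $E$, shows that $t_2$ is a fixed rational function of $\tau$ along a subsequence. So is $t_1$. Any two elements of $\Q(T)$ are algebraically dependent, and this contradicts our assumption.
\end{proof}

\subsection{Solutions with $x_1$ fixed}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write the equation as $f(x_2)f(x_3)=\lambda f(x_4)$ with $x_2\leq x_3$. For fixed $x_2$ it reads
$$f(x_2)x_3^k-\lambda x_4^k=n(\lambda-f(x_2))\neq 0,$$
and it has finitely many solutions by (T). So if the theorem fails, there is a sequence of solutions with $x_2\to\infty$. Eventually $x_4>x_3$.

Define $L_2,L_3,E,t_2,t_3$ as before, but now put $\xi=x_4/(x_2x_3)$ and $\gamma=\lambda^{-1/k}$. Then
\begin{equation}\label{lam}
\lambda\xi^k=(1+t_2)(1+t_3),\qquad 0<|\xi-\gamma|\ll e^{-L_2},\qquad h(\xi)\leq E+O(1).
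\end{equation}
We may assume that $L_2/E\to\beta$. By (R), we have $\beta\leq 2$, so $L_3/E\to k-\beta\geq 9$.

(1) The case $\beta>0$. We follow the filtration method of Corvaja and Zannier \cite{CZ}. Let $d_0=2k$ and $d_2=\lfloor d_0/\beta\rfloor$. The polynomials $P(T_2,Z)$ over $\Q(\gamma)$ with $\deg_2P\leq d_2$ and $\deg_ZP\leq d_0$ form a space of dimension $N\geq d_0^2/\beta$. To each of them attach the power series
$$\widetilde P=P\big(T_2,\gamma(1+T_2)^{1/k}(1+T_3)^{1/k}\big),$$
so that $\widetilde P(t_2,t_3)=P(t_2,\xi)$.

Give $T_2^aT_3^b$ the weight $\beta a+(k-\beta)b$, and list these monomials so that their weights satisfy $\omega_1\leq\omega_2\leq\cdots$. By \eqref{count}, $\omega_j\geq\sqrt{2\beta(k-\beta)j}-k$. The polynomials $P$ for which $\widetilde P$ contains none of the first $j-1$ monomials form a subspace of codimension at most $j-1$. These subspaces are nested. Hence there is a basis $P_1,\ldots,P_N$ such that every monomial of $\widetilde P_j$ has weight at least $\omega_j$. Thus $|P_j(t_2,\xi)|\leq e^{-(\omega_j+o(1))E}$, and
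$$\frac1N\sum_{j=1}^N\omega_j\geq\frac23\sqrt{2\beta(k-\beta)N}-k\geq(4\sqrt2-1)k>4.6k.$$

Let $Q=x_2^{kd_2}(x_2x_3)^{d_0}\leq e^{(4k+o(1))E}$. The vector $v=(Qt_2^i\xi^\ell)$, where $0\leq i\leq d_2$ and $0\leq\ell\leq d_0$, has integer entries of size $O(Q)$. The numbers $QP_j(t_2,\xi)$ are the values at $v$ of $N$ fixed independent linear forms. Their product is eventually at most $e^{-NkE/2}$ in absolute value. By (ST), a fixed nonzero polynomial over $\Q$ vanishes at $(t_2,\xi)$ along a subsequence.

By Lemma~\ref{param}, we may write $x_2=X(\tau)$ and $\xi=\Phi(\tau)$ with $\tau$ good. The function $\phi=\lambda\Phi^kX^k/f(X)$ satisfies $\phi(\tau)=1+t_3$ and $r(\phi)\leq 2\deg\Phi+(k+1)\deg X$. Lemma~\ref{deriv} and \eqref{height} give
$$L_3\leq 2E+\Big(1+\frac2k\Big)L_2+O(1).$$
Hence $k-\beta\leq 4+4/k$, a contradiction.

(2) The case $\beta=0$. Now $L_2=o(L_3)$, and \eqref{lam} gives
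$$h(1+t_3)\leq kE+L_2+O(1)=(1+o(1))L_3.$$
Pair each solution with a later one, marked by primes, so far along the sequence that $L_3=o(L_2')$. The coefficient $\lambda$ cancels in the quotient:
$$(\xi'/\xi)^k=\prod_{i=1}^4(1+v_i),$$
where $1+v_1=(1+t_2)^{-1}$, $1+v_2=(1+t_3)^{-1}$, $v_3=t_2'$, and $v_4=t_3'$. This is a configuration with $m=4$. Its parameters can be chosen so that $w_i$ and $H_i$ are both asymptotic to the $i$-th of the numbers $L_2,L_3,L_2',L_3'$. In particular, $\kappa\to 0$ and $w_i=o(w_{i+1})$. Also $\log\den(\xi'/\xi)=O(w_4)$.

Put $Y=w_4^2$, $d_0=10$, $d_i=\lfloor Y/H_i\rfloor$ for $1\leq i\leq 4$, and $D=4.02\,Y$. Since $4.02^4/24<10.9<d_0+1$, condition \eqref{hyp} eventually holds with a fixed $K$. Lemma~\ref{construct} gives a nonzero $P$ with $s(P)=o(Y)$, $c(P)\leq 4Y+o(Y)$, and $\ind_0P^*\geq D$.

By Eisenstein's criterion, $\Theta$ has degree $k>d_0$ over $\C(T_1,\ldots,T_4)$. Hence
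$$R=\prod_{\zeta^k=1}P(T_1,\ldots,T_4,\zeta\Theta)$$
is a nonzero element of $\Z[T_1,\ldots,T_4]$. It satisfies $\log\|R\|=o(Y)$ and $\deg_iR\leq kd_i+10\leq r_i$, where $r_i=2kd_i$. All factors of $R$ are holomorphic near $v=(v_1,\ldots,v_4)$, so Lemma~\ref{liouville} eventually gives
$$\ind_vR\geq\ind_vP^*\geq Y/100.$$
Since $r_iw_i\leq 2kY$, we have $\sum j_i/r_i\geq 1/(200k)$ whenever $\partial^jR(v)\neq 0$.

On the other hand, $r_{i+1}/r_i\to 0$, $r_ih(v_i)\geq Y$, and $r_1=o(Y)$. Thus (RL) eventually applies with any fixed $\sigma\in(0,1/2]$. For small $\sigma$ this is a contradiction.
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Proposition~\ref{large}, only finitely many values of $x_1$ occur in solutions of \eqref{main}. For each of them, Theorem~\ref{thm:three} with $\lambda=f(x_1)$ leaves finitely many triples $(x_2,x_3,x_4)$.

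Now suppose that $AB\subset S_k(n)$ with $|A|,|B|\geq 2$. Any $a<a'$ in $A$ and $b<b'$ in $B$ give a solution of \eqref{main} with $f(x_1)=ab$ and $f(x_4)=a'b'$. Hence all elements of $A$ and $B$ are bounded in terms of $k$ and $n$. Applying this to both $n$ and $-n$ proves the remaining assertions.
\end{proof}

\begin{rem}
For $k\geq 40$, all $BD_k(n)$ tuples with $|A|+|B|\geq 5$ can be effectively determined. By symmetry, suppose that $a_1<a_2$ lie in $A$ and $b_1<b_2<b_3$ lie in $B$. Theorem~\ref{thm:eff}, applied to $(\{a_1,a_2\},\{b_2,b_3\})$, bounds $b_1$ and $b_2$. Two applications of (T) then bound all of $A$ and all of $B$.
\end{rem}

\begin{rem}
Our arguments leave Question~\ref{q2} open for $3\leq k\leq 10$. They also do not bound $M_k(n)$ independently of $n$ when $k$ is fixed, since they give no information on tuples whose elements are all below $(2|n|)^C$.
\end{rem}

\end{document}
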